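\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\mathbf n}
\newcommand{\pa}{\partial}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Young's law for critical points]
{Young's law for critical points of diffused interface energy: an inequality and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the angles at which limit interfaces of critical points of a diffused interface energy can meet the wall. For junctions of several sheets on a flat wall, we prove that Young's law holds as an inequality. In dimension at least three, this inequality and the known balance of forces characterize the junctions that occur, provided Young's angle is close to $\pi/2$ in terms of the number of sheets. For every Young's angle, we construct critical points on a smooth bounded domain in $\R^3$ whose limit phase has a smooth boundary and violates Young's law.
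\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the behavior near the wall, as $\e\to0$, of critical points of
\begin{equation}\label{energy}
E_\e(u)=\int_\Omega\frac{\e|\nabla u|^2}{2}+\frac{W(u)}{\e}\,dx+\int_{\pa\Omega}\sigma(u)\,d\Hn,
\end{equation}
with or without a constraint on $\int_\Omega u$. Here $\Omega\subset\R^n$ is a smooth bounded domain, $W$ has two wells at $\pm1$, and $\sigma$ is a contact energy density. This is Cahn's model \cite{C} for two fluid phases in a container. Modica \cite{M2} proved that minimizers converge to minimizers of the capillary energy. Their limits therefore obey Young's law: the contact angle, measured in the phase $-1$, is
\begin{equation}\label{young}
\theta=\arccos\frac{\sigma(1)-\sigma(-1)}{c_0},\qquad c_0=\int_{-1}^1\sqrt{2W(t)}\,dt.
\end{equation}

Kagaya and Tonegawa \cite{KT} set out to find the contact angle condition for arbitrary critical points. Assuming that the discrepancy does not concentrate on the wall, they showed that the limit varifold satisfies a balance of tangential forces. This is Young's law when a single sheet arrives at the wall. In general, Young's law is left undecided in \cite[Section 5.1]{KT}, even if no energy concentrates on the wall. The balance was extended to the gradient flow in \cite{MTTW}. Young's law itself has been obtained under hypotheses that exclude extra sheets, such as convergence of the energies \cite{HL} or closeness to one half-hyperplane \cite{DEGL}. For $\sigma\equiv0$, Li, Parise and Sarnataro proved integrality up to the boundary \cite{LPS1}, and showed that stability excludes junctions outside an $\mathcal H^{n-2}$ null set \cite{LPS2}.

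We ask which junctions of sheets along the wall actually occur. First, the balance of forces is not the only restriction. A wedge of pure phase adjacent to a flat wall can be narrower than Young's law prescribes, but never wider (Theorem \ref{thmA}). Second, for $n\ge3$ there is no further restriction on a junction of $N$ sheets if $|\cos\theta|$ is small in terms of $N$ (Theorem \ref{thmB}). This settles all $N$ when $\theta=\pi/2$. Third, Young's law is false under the full set of assumptions of \cite{KT}, for every admissible $W$ and $\sigma$ (Theorem \ref{thmC}). In the example the limit phases are separated by a smooth catenoid. A hidden disk of multiplicity two pulls on the contact line, and the wetting phase meets the wall at an obtuse angle.

The proofs draw on several earlier ideas. The inequality resembles the slope bound for two-plane limits in flame propagation \cite{CLW}, and is proved by comparison, as in the viscosity approach of \cite{BD}. The junctions are produced by periodic capillary minimal surfaces. For $\theta=\pi/2$ these are halves of Karcher's saddle towers \cite{Kar,PT}. For other angles we use a reflection in Minkowski space, which is a form of the L\'opez--Ros deformation \cite{LR}. We bend one of these surfaces around a circle in the manner of Kapouleas \cite{Kap}; for right angles, see \cite{CSW,KZ}. Solutions concentrating on a nondegenerate hypersurface were constructed by Pacard and Ritor\'e \cite{PR}, and variationally by De Philippis and Pigati \cite{DP}. Hitomi \cite{Hi} treated capillary hypersurfaces by Lyapunov--Schmidt reduction, under some constraints. We give a short variational proof of the version we need.

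Section \ref{pre} contains the assumptions and the results we quote, and Section \ref{main} states the theorems. Section \ref{approx} constructs solutions near capillary hypersurfaces. The three theorems are proved in Sections \ref{pfA}--\ref{pfC}, and Section \ref{rem} discusses what remains open.

\section{Preliminaries and interior behavior}\label{pre}

Let $\nu$ be the outer unit normal of $\pa\Omega$, and write
\[
e_\e(u)=\frac{\e|\nabla u|^2}2+\frac{W(u)}\e,\qquad \xi_\e(u)=\frac{\e|\nabla u|^2}2-\frac{W(u)}\e .
\]
The following hypotheses are equivalent to (A1)--(A5) of \cite{KT}. The first two are assumed throughout.
\begin{itemize}
\item[(H1)] $W\ge0$ is smooth, $W(\pm1)=0$, $W''>0$ outside a compact subset of $(-1,1)$, and $W$ has exactly one local maximum in $(-1,1)$.
\item[(H2)] $\sigma$ is smooth and $|\sigma'|\le C_1\sqrt{2W}$ with $C_1<1$.
\item[(H3)] For some $\e_i\to0$ and constants $\lambda_i$, the smooth functions $u_i$ solve
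\begin{equation}\label{eq}
-\e\Delta u+\frac{W'(u)}\e=\lambda\ \text{ in }\Omega,\qquad \e\,\pa_\nu u=-\sigma'(u)\ \text{ on }\pa\Omega
\end{equation}
with $(\e,\lambda)=(\e_i,\lambda_i)$, and $\sup|u_i|$, $|\lambda_i|$, $\int e_{\e_i}(u_i)$ are bounded.
\end{itemize}
Replacing $u$ by $-u$ if necessary, we assume $\theta\le\pi/2$, so that $-1$ is the wetting phase. We put $\R^n_+=\{x_n\ge0\}$ and $B_R^+=B_R\cap\R^n_+$. When (H3) is assumed on $B_R^+$, the boundary condition is imposed only on the wall $\{x_n=0\}$.

To a solution $u$ we associate the varifold $V_\e$ with weight $c_0^{-1}e_\e(u)\,dx$ and tangent plane $(\nabla u)^\perp$. Note that $\nabla u\ne0$ a.e.\ unless $u$ is constant, by unique continuation. The unit density varifold of a hypersurface $\Sigma$ is denoted by $|\Sigma|$. For any constant $b$, the tensor
\begin{equation}\label{stress}
T=\big(e_\e(u)-\lambda(u-b)\big)I-\e\,\nabla u\otimes\nabla u
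\end{equation}
is divergence free.

\begin{thm}[{\cite[Theorem 1]{HT}}]\label{HT}
Under (H3), along a subsequence, $u_i\to u\in\{\pm1\}$ in $L^1$ and $V_{\e_i}\to V$. In the interior of the domain, $V$ is integral, $\xi_{\e_i}(u_i)\to0$ in $L^1_{loc}$, and $|u_i|\to1$ locally uniformly outside $\operatorname{spt}\|V\|$.
\end{thm}

\begin{thm}[\cite{M1}]\label{Mod}
Every bounded solution of $\Delta U=W'(U)$ on $\R^n$ satisfies $\xi_1(U)\le0$.
\end{thm}

For a set $A\subset\Omega$ of finite perimeter let $u_A=2\chi_A-1$ and
\[
F(A)=c_0\Hn(\Omega\cap\pa^*A)+\int_{\pa\Omega}\sigma(u_A)\,d\Hn-\lambda\int_\Omega u_A\,dx.
\]
Suppose that $\Sigma=\overline{\Omega\cap\pa E}$ is a smooth embedded hypersurface with $\pa\Sigma=\Sigma\cap\pa\Omega$, and let $\n$ be the outer normal of $E$. We call $\Sigma$ \emph{capillary} if its mean curvature is $2\lambda/c_0$ and $\n\cdot\nu=\cos\theta$ on $\pa\Sigma$. Then $E$ is stationary for $F$. The second variation of $F$ along diffeomorphisms of $\overline\Omega$ with normal speed $\varphi$ is $c_0Q(\varphi)$, where (see \cite{RS})
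\[
Q(\varphi)=\int_\Sigma|\nabla\varphi|^2-|A_\Sigma|^2\varphi^2-\int_{\pa\Sigma}q\varphi^2 .
\]
Up to a term depending only on $\Sigma$ and $\theta$, the function $q\sin\theta$ is the normal curvature of $\pa\Omega$ in the direction orthogonal to $\pa\Sigma$. A \emph{Jacobi field} is a solution of
\[
L\varphi:=\Delta\varphi+|A_\Sigma|^2\varphi=0\ \text{ on }\Sigma,\qquad B\varphi:=\pa_\eta\varphi-q\varphi=0\ \text{ on }\pa\Sigma,
\]
where $\eta$ is the outer co-normal. We use the following consequence of the compactness and $\e$-regularity theorems for almost minimizers.

\begin{thm}[{\cite[Sections 2, 3 and 6]{DM}}]\label{DM}
Suppose that $F(A_k)\le F(A)+C|A\triangle A_k|$ for all $A$ and $k$, and that $A_k\to E$ in $L^1$, where $E$ is bounded by a capillary hypersurface $\Sigma$. Then, for large $k$, the sets $\overline{\Omega\cap\pa^*A_k}$ are $C^1$ hypersurfaces with boundary, and they converge to $\Sigma$ in $C^1$.
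\end{thm}

By elliptic estimates, bounded solutions of \eqref{eq} rescaled by $\e$ are precompact in $C^2_{loc}$ up to the boundary. We use this without further mention.

\begin{lem}\label{sup}
Under (H3), $|u_i|\le1+o(1)$ uniformly on compact subsets of $\overline\Omega$ or of $B^+_R$.
\end{lem}

\begin{proof}
Otherwise a blow-up gives a bounded solution $U$ with $\e=1$, $\lambda=0$ on $\R^n$ or $\R^n_+$ such that, say, $m=\sup U>1$. Passing to a limit of translates, we may assume that $m$ is attained. Since $W'(m)>0$, it is attained on the wall. Let $U_*(x_n)$ solve $U_*'=-\sqrt{2W(U_*)}$, $U_*(0)=m$. As $W''>0$ on $[1,m]$, the maximum principle gives $U\le U_*$. At the maximum point, $\sigma'(m)=\pa_nU\le-\sqrt{2W(m)}$. This contradicts (H2).
\end{proof}

\section{Boundary behavior}\label{main}

A \emph{junction} consists of angles $0<\alpha_1\le\dots\le\alpha_N<\pi$ and a sign $\iota_0=\pm1$. Its sheets are the half-hyperplanes
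\[
H_j=\{x:(x_1,x_n)=t(\cos\alpha_j,\sin\alpha_j),\ t\ge0\}.
\]
Put $\alpha_0=0$ and $\alpha_{N+1}=\pi$. The wedge between the angles $\alpha_j$ and $\alpha_{j+1}$ is given the phase $\iota_j=(-1)^j\iota_0$. Repeated angles describe sheets of higher multiplicity.

We say that a junction is \emph{realizable} if there is a sequence satisfying (H3) on $B_1^+$ such that $V_{\e_i}\to\sum_j|H_j|$ in $B_1$ and $u_i\to\iota_j$ in $L^1$ on the $j$-th wedge. By a diagonal argument, any junction obtained by blowing up a limit $(V,u)$ on a flat part of $\pa\Omega$ is realizable. Let $\theta_{-1}=\theta$ and $\theta_{1}=\pi-\theta$ be Young's angles for the two phases.

\begin{thm}\label{thmA}
Let $n\ge2$. Every realizable junction satisfies
\begin{gather}
\sum_{j=1}^N\cos\alpha_j=\frac{\iota_N-\iota_0}2\cos\theta,\label{bal}\\
\alpha_1\le\theta_{\iota_0},\qquad \pi-\alpha_N\le\theta_{\iota_N}.\label{ineq}
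\end{gather}
\end{thm}

The identity \eqref{bal} is the condition of \cite{KT}. The new assertion is \eqref{ineq}, which does not follow from \eqref{bal} unless $\theta=\pi/2$. For example, two sheets at the angles $\alpha$ and $\pi-\alpha$ are always balanced. If the phase outside them is $-1$, then \eqref{ineq} requires $\alpha\le\theta$.

\begin{thm}\label{thmB}
Let $n\ge3$. There are constants $\kappa_N>0$, depending only on $N$, such that a junction satisfying \eqref{bal} and \eqref{ineq} is realizable, with $\lambda_i=0$, in each of the following cases.
\begin{itemize}
\item[(a)] $\cos\theta\le\kappa_N$.
\item[(b)] $N=2$, and either $\iota_0=-1$ or $\theta>\pi/4$.
\item[(c)] $N=3$, $\iota_0=-1$ and $\alpha_1=\alpha_2$.
\end{itemize}
\end{thm}

Thus \eqref{bal} and \eqref{ineq} are necessary and sufficient in these cases. Case (b) shows that the bound for the wetting phase is sharp for every $\theta$. In case (c) the double sheet is invisible in the limit function $u$. The next theorem realizes this case globally.

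\begin{thm}\label{thmC}
Let $W$ and $\sigma$ satisfy (H1) and (H2), and let $\alpha\in(\pi-\theta,\pi)$. There are a smooth bounded domain $\Omega\subset\R^3$ and a sequence satisfying (H3) on $\Omega$, with $\lambda_i=0$, such that the following hold.
\begin{itemize}
\item[(1)] $u_i\to u_E$ in $L^1(\Omega)$, and $M=\overline{\Omega\cap\pa E}$ is a piece of a catenoid bounded by two circles on $\pa\Omega$.
\item[(2)] Along one of these circles, the contact angle of $M$, measured in the phase $-1$, is $\alpha$.
\item[(3)] $V_{\e_i}\to|M|+2|\mathbb D|$ as varifolds in $\R^3$, where $\mathbb D$ is the flat disk spanning that circle.
\end{itemize}
\end{thm}

By (3), no energy concentrates on $\pa\Omega$, and hence no discrepancy does. All assumptions (A1)--(A6) of \cite{KT} hold. Since $\alpha>\theta$, the limit $E$ is not a critical point of the capillary energy.

\section{Solutions near a capillary hypersurface}\label{approx}

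\begin{prop}\label{exist}
Let $\Sigma=\overline{\Omega\cap\pa E}$ be capillary, and let $\Gamma$ be a finite group of isometries preserving $\Omega$ and $E$. Suppose that $\Sigma$ has no nonzero $\Gamma$-invariant Jacobi field. Then \eqref{eq} has solutions $u_\e$ for all small $\e$, such that $|u_\e|\le2$, $u_\e\to u_E$ in $L^1$, and $V_\e\to|\Sigma|$ in $\R^n$.
\end{prop}

In the proof, sets, functions and vector fields are $\Gamma$-invariant unless we say otherwise. Let $\varphi_1,\dots,\varphi_d$ be orthonormal eigenfunctions for all the negative eigenvalues of $Q$, extended smoothly to $\overline\Omega$. The case $d=0$ is allowed. Put $P_j(u)=\int_\Omega(u-u_E)\varphi_j$ and $P=(P_1,\dots,P_d)$. Fix $\Lambda>0$ such that
\begin{equation}\label{coer}
\frac{c_0}2Q(h)+4\Lambda\sum_j\Big(\int_\Sigma h\varphi_j\Big)^2\ge C^{-1}\|h\|_{H^1(\Sigma)}^2 .
\end{equation}
The following is a capillary version of a theorem of White \cite{W}. We prove it by the selection principle of \cite{CL}.

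\begin{lem}\label{white}
For some $\delta>0$, the set $E$ is the only minimizer of $G(A)=F(A)+\Lambda|P(u_A)|^2$ subject to $\|u_A-u_E\|_{L^1}\le\delta$.
\end{lem}

\begin{proof}
There is a smooth vector field $\Xi$ with $|\Xi|\le1$, $\Xi=\n$ on $\Sigma$, and $\Xi\cdot\nu=\cos\theta$ on $\pa\Omega$. Indeed, these conditions are convex, so it is enough to satisfy them locally. Near $\pa\Sigma$, extend $\n$ and $\nu$ as unit fields and take $\Xi=b\nu+\sqrt{1-b^2}\,\n'$. Here $\n'$ is the normalized part of $\n$ orthogonal to $\nu$, and $b$ equals $\n\cdot\nu$ on $\Sigma$ and $\cos\theta$ on $\pa\Omega$. The divergence theorem for $\Xi$ gives
\begin{equation}\label{subcal}
F(A)\ge F(E)-K_0|A\triangle E|
\end{equation}
for some $K_0>0$.

Suppose that $G(E_k)\le G(E)$ and $0<\delta_k=|E_k\triangle E|\to0$. Let $A_k$ minimize
\[
G(A)+2K_0\big||A\triangle E|-\delta_k\big|.
\]
Comparison with $E_k$ and \eqref{subcal} give $G(A_k)\le G(E)$ and $2\delta_k/3\le|A_k\triangle E|\le2\delta_k$. Also, $A_k$ minimizes $F(A)+C|A\triangle A_k|$ among invariant sets, for a fixed $C$. It does so among all sets, because this functional is submodular, so that the union of the $\Gamma$-images of a minimizer is a minimizer.

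Let $X$ be a vector field tangent to $\pa\Omega$ with $X\cdot\n=1$ on $\Sigma$. By Theorem \ref{DM}, $A_k$ is bounded by the graph of a function $h_k\ne0$ along the flow of $X$, and $h_k\to0$ in $C^1$. By Taylor expansion, $G(A_k)-G(E)$ equals the left side of \eqref{coer} for $h=h_k$, up to $o(\|h_k\|_{H^1}^2)$. It is therefore positive for large $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Modify $W$ and $\sigma$ outside $[-2,2]$, keeping (H1) and (H2), so that $W''$ is bounded, $W$ grows quadratically, and $\sigma'=0$ outside $[-3,3]$. For small $\e$, weak solutions then satisfy $|u|\le3$ and are smooth. By Lemma \ref{sup} they satisfy $|u|\le2$, so the modification is harmless. Put $J_\e(u)=E_\e(u)-\lambda\int_\Omega u$.

\emph{Step 1: lower bound.} If $\int e_\e(u_\e)$ is bounded, then along a subsequence $u_\e\to u_A$ in $L^1$ and $e_\e(u_\e)\,dx\to\mu$ on $\overline\Omega$, with $\mu(\Omega)\ge c_0\Hn(\Omega\cap\pa^*A)$. By (H2), $|\nabla\sigma(u_\e)|\le C_1e_\e(u_\e)$. Apply the divergence theorem to $\sigma(u_\e)$ times an extension of $\nu$ of length at most one. This gives
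\begin{equation}\label{lsc}
\liminf J_\e(u_\e)\ge F(A)+(1-C_1)\big(\mu(\overline\Omega)-c_0\Hn(\Omega\cap\pa^*A)\big).
\end{equation}
We call $u_\e$ \emph{well prepared} if $A=E$ and $\mu(\overline\Omega)=c_0\Hn(\Sigma)$. In this case the same argument shows that $\sigma(u_\e)\to\sigma(u_E)$ weakly on $\pa\Omega$. Asymptotic equality in $e_\e\ge\sqrt{2W}|\nabla u_\e|$ and Reshetnyak's continuity theorem give
\begin{equation}\label{resh}
\e\nabla u_\e\otimes\nabla u_\e\,dx\to c_0\,\n\otimes\n\,\Hn\lfloor_\Sigma,\qquad \frac{W(u_\e)}\e\,dx\to\frac{c_0}2\Hn\lfloor_\Sigma,
\end{equation}
and $V_\e\to|\Sigma|$. The one-dimensional profile composed with the signed distance to $\Sigma$ is well prepared.

\emph{Step 2: inner variations.} There are vector fields $g_j$ tangent to $\pa\Omega$ such that
\[
g_j\cdot\n=\varphi_j,\qquad \n\cdot(Dg_j)\n=0\qquad\text{on }\Sigma.
\]
To see this, extend $\Sigma$ slightly beyond the wall, with signed distance $d_\Sigma$ and nearest point projection $\Pi$. By transversality we can choose $X$ tangent to $\pa\Omega$ with $X\cdot\nabla d_\Sigma=1$ near $\Sigma$. Take $g_j=(\varphi_j\circ\Pi)X$ there.

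For $a\in\R^d$ let $\psi_a$ be the time one flow of $\sum a_jg_j$, and put $h_\e(u,a)=J_\e(u\circ\psi_a^{-1})$. If $u_\e$ is well prepared, a change of variables and \eqref{resh} show that $h_\e(u_\e,\cdot)$ converges in $C^2_{loc}$ to
\[
h(a)=F(\psi_a(E))+\frac{c_0}2\int_\Sigma\big(|(D\psi_a)^{-T}\n|-1\big)^2\det D\psi_a\,d\Hn
\]
(compare \cite{Le}). By the choice of $g_j$ the last term is $O(|a|^4)$. Hence $\nabla h(0)=0$, and $\nabla^2h<0$ on some ball $\{|a|\le r\}$.

\emph{Step 3: min-max.} Let $u_\e\in H^1(\Omega)$ minimize the coercive, weakly lower semicontinuous functional
\[
\max_{|a|\le r}h_\e(u,a)+\Lambda|P(u)|^2\qquad\text{subject to }\|u-u_E\|_{L^1}\le\delta .
\]
A well prepared competitor shows that the minimum is at most $F(E)+o(1)$. Taking $a=0$ and using \eqref{lsc} and Lemma \ref{white}, we see that $u_\e$ is well prepared. So for small $\e$ the constraint is inactive, $h_\e(u_\e,\cdot)$ is strictly concave, and its unique maximum point $a_\e$ tends to $0$. By this uniqueness we may differentiate the maximum:
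\begin{equation}\label{EL}
D_uh_\e(u_\e,a_\e)[\phi]+2\Lambda\sum_jP_j(u_\e)\int_\Omega\varphi_j\phi=0 .
\end{equation}
By averaging over $\Gamma$, this holds for all $\phi\in H^1(\Omega)$. Elliptic regularity gives $u_\e\in H^2(\Omega)$.

Let $g_k^\e=(D\psi_a)^{-1}\pa_{a_k}\psi_a$ at $a=a_\e$. Then
\[
0=\pa_{a_k}h_\e(u_\e,a_\e)=-D_uh_\e(u_\e,a_\e)[g_k^\e\cdot\nabla u_\e]=2\Lambda\sum_jP_j(u_\e)\int_\Omega\varphi_j\,g_k^\e\cdot\nabla u_\e .
\]
The fields $g_k^\e$ are tangent to $\pa\Omega$ and converge smoothly to $g_k$. So the last integral tends to $-2\delta_{jk}$, and $P(u_\e)=0$ for small $\e$. By \eqref{EL}, $u_\e\circ\psi_{a_\e}^{-1}$ solves \eqref{eq}, and it is well prepared.
\end{proof}

\begin{lem}\label{local}
Let $E\subset B_R^+$ have as relative boundary a properly embedded capillary hypersurface $\Sigma$ without compact components. Then the conclusion of Proposition \ref{exist} holds on $B_{R'}^+$ for every $R'<R$.
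\end{lem}

\begin{proof}
Choose a smooth domain $\Omega$ with $\overline\Omega\subset B_R^+$, transversal to $\Sigma$, which agrees with the half-space near $\overline B_{R'}$. Away from $\overline B_{R'}$, tilt $\pa\Omega$ along $\Sigma\cap\pa\Omega$ so that $\Sigma\cap\overline\Omega$ becomes capillary in $\Omega$. Changing the curvature of $\pa\Omega$ there, we may replace $q$ by $q+tb$, where $b\ge0$ is positive somewhere on the boundary of each component. By unique continuation, $\int b\varphi^2$ is positive definite on the space of Jacobi fields. So there are no nonzero Jacobi fields for small $t\ne0$, and Proposition \ref{exist} applies.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{pfA}

The comparison argument requires uniform convergence up to the wall away from the sheets. We prove this first, without a monotonicity formula. Let $w(x)=(1+|x|)^{-n-1}$.

\begin{lem}\label{dich}
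For all $\eta,C>0$ there is $L>1$ with the following property. Let $H$ be a translate of $\R^n_+$ containing $0$. Let $U$ solve \eqref{eq} on $B_L\cap H$ with $\e=1$, $|\lambda|\le1$ and $|U|\le C$. If
\begin{equation}\label{active}
m:=\int_{B_1\cap H}e_1(U)>\eta\int_{B_L\cap H}w\,e_1(U)+L\Big(\lambda^2+\int_{B_L\cap\pa H}e_1(U)\Big),
\end{equation}
then $m\ge1/L$ and $\int_{B_1\cap H}\xi_1(U)^+\le\eta m$.
\end{lem}

\begin{proof}
Take counterexamples $U_k$ with $L=k$. They subconverge to a solution $U$ with $\lambda=0$ on $\R^n$ or on a half-space.

Suppose that $\lim m_k>0$. In the half-space case $e_1(U)=0$ on the wall, so $U\equiv\pm1$ by unique continuation, which is impossible. In the entire case, Theorem \ref{Mod} shows that $U_k$ is not a counterexample for large $k$.

Suppose that $m_k\to0$. Then $U\equiv\pm1$. By \eqref{active} and linear estimates, $(U_k-U)/\sqrt{m_k}$ subconverges in $C^1_{loc}$ to a solution $v\ne0$ of $\Delta v=W''(U)v$ with $\int wv^2<\infty$. If there is a wall, $v$ has zero Cauchy data on it, and we extend $v$ by zero. Thus $v$ is a tempered entire solution. The Fourier transform gives $v=0$, a contradiction.
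\end{proof}

We also need Allard's strong constancy lemma \cite{A}, whose proof we recall.

\begin{lem}\label{allard}
Let $\rho_i\ge0$ and $b_i$ be bounded in $L^1$ on a ball. If $\nabla\rho_i=\dv A_i+b_i$ with $A_i\to0$ in $L^1$, then $\rho_i$ is precompact in $L^1_{loc}$.
\end{lem}

\begin{proof}
After a cut-off, $\rho_i=\rho_i'+\rho_i''$ with $\rho_i'=\Delta^{-1}\dv\dv A_i$ and $\rho_i''=\Delta^{-1}\dv b_i$. The sequence $\rho_i''$ is precompact. The sequence $\rho_i'$ tends to zero in distributions, and in measure by the weak $(1,1)$ estimate. Its negative part is at most $|\rho_i''|$, so it tends to zero in $L^1_{loc}$. Then so does $\rho_i'$.
\end{proof}

\begin{prop}\label{clear}
Assume (H3) on $B_R^+$ and $\int e_{\e_i}(u_i)\to0$. Then $|u_i|\to1$ locally uniformly on $B_R^+$.
\end{prop}

\begin{proof}
\emph{Step 1: choice of scale.} Otherwise there are points $x_i$ in a compact set with $W(u_i(x_i))\ge C^{-1}$. The energy in $B_{\e_i}(x_i)$ is then at least $C^{-1}\e_i^{n-1}$. Choose $\delta_i\to0$ slowly, with $\e_i=o(\delta_i)$. There is a first radius $r_i>\e_i$ at which the energy in $B_r(x_i)$ equals $\delta_ir^{n-1}$, and we have $r_i\to0$ and $r_i/\e_i\to\infty$.

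Rescale this radius to $10$. By Theorem \ref{HT}, the rescaled distance from $x_i$ to the wall tends to zero. Dropping the index, we obtain solutions on $B_9^+$ with
\begin{equation}\label{scale}
\e,\lambda,\delta\to0,\qquad \e\lambda^2=o(\delta),\qquad C^{-1}\delta\le\int_{B_1^+}e_\e\le\int_{B_9^+}e_\e\le C\delta .
\end{equation}

\emph{Step 2: energy on the wall.} Let $\bar u$ be the truncation of $2u$ at $\pm1$, and let $b$ in \eqref{stress} be its mean on $B_9^+$. We have $|\nabla\bar u|\le Ce_\e$ and $|u-\bar u|\le C\sqrt{\e e_\e}$. By the Poincar\'e and trace inequalities, $\bar u-b$ is $O(\delta)$ in $L^1$, both in $B_9^+$ and on the wall. In particular,
\[
\|\lambda(u-b)\|_{L^1(B_9^+)}=o(\delta).
\]
On the wall, $\e(\pa_nu)^2=\sigma'(u)\pa_nu\le C_1e_\e$, and therefore
\[
T_{nn}\ge\tfrac12(1-C_1)e_\e-|\lambda(\bar u-b)|-C\e\lambda^2 .
\]
Testing $\dv T=0$ with a cut-off times $\mathbf e_n$, as in \cite{KT}, we get
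\begin{equation}\label{wall}
\int_{B_8\cap\{x_n=0\}}e_\e\,d\Hn\le C\delta .
\end{equation}

\emph{Step 3: concentration.} Fix $\eta>0$. Let $S$ be the set of $x\in B_7^+$ for which $u(x+\e\,\cdot)$ satisfies \eqref{active}, and let $S_\e$ be its $\e$-neighborhood. Integrate the reverse of \eqref{active} over $x\in B_7^+\setminus S$, and the last conclusion of Lemma \ref{dich} over $x\in S$. Fubini's theorem, \eqref{scale} and \eqref{wall} give
\begin{equation}\label{conc}
\int_{B_6^+\setminus S_\e}e_\e+\int_{B_6^+}\xi_\e^+\le C\eta\delta+C(L)(\e\lambda^2+\e\delta)=C\eta\delta+o(\delta).
\end{equation}
Each $\e$-ball centered in $S$ has energy at least $\e^{n-1}/L$. So $\sup_{S_\e}x_n\to0$ by Theorem \ref{HT}. Also, $S_\e$ is covered by $CL\delta\e^{1-n}$ balls of radius $3\e$, so the measure of its projection to the wall tends to zero.

Since $\eta$ is arbitrary, $x_ne_\e$ and $\xi_\e^+$ are $o(\delta)$ in $L^1(B_6^+)$. Write $\nabla'$ for the gradient in $x'=(x_1,\dots,x_{n-1})$. Then $T_{nn}=\e|\nabla'u|^2-\xi_\e-\lambda(u-b)$. Testing $\dv T=0$ with a cut-off times $x_n\mathbf e_n$ yields
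\[
\int_{B_3^+}\e|\nabla'u|^2=o(\delta).
\]

\emph{Step 4: conclusion.} Let $\chi(x_n)$ be a cut-off equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $|x'|<2$ put $\rho(x')=\delta^{-1}\int_0^\infty\chi e_\e\,dx_n$. The tangential components of $\dv T=0$ give $\nabla'\rho=\dv A+b'$, where
\[
A=\frac1\delta\int_0^\infty\chi\big(\e\nabla'u\otimes\nabla'u+\lambda(u-b)I\big)dx_n,\qquad
b'_k=\frac1\delta\Big(T_{kn}|_{x_n=0}+\int_0^\infty\chi'T_{kn}\,dx_n\Big).
\]
We have shown that $A\to0$ in $L^1$, and $b'$ is bounded in $L^1$ because $|T_{kn}|\le e_\e$. By Lemma \ref{allard} the functions $\rho$ are equi-integrable on $\{|x'|<1\}$. But for small $\eta$, \eqref{scale} and \eqref{conc} show that they have mass at least $C^{-1}$ on subsets of vanishing measure. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Theorem \ref{HT} and Proposition \ref{clear}, $u_i$ converges locally uniformly on $B_1^+\setminus\bigcup H_j$. The discrepancy tends to zero up to the wall, since no energy concentrates there. For $\phi\in C_c^1(B_1)$ we have
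\[
\int\sum_kT_{1k}\pa_k\phi\,dx=-\int_{\{x_n=0\}}\sigma(u_i)\pa_1\phi\,d\Hn .
\]
In the limit both sides are measures acting on $\phi$. Comparing their parts on $\{x_1=x_n=0\}$ gives $c_0\sum\cos\alpha_j=\sigma(\iota_N)-\sigma(\iota_0)$, which is \eqref{bal}.

For \eqref{ineq} we do not use the normalization $\theta\le\pi/2$. By symmetry it suffices to exclude the case $\iota_0=1$, $\alpha_1>\theta_1$.

\emph{Step 1: the barrier.} Let $\mathcal W=\{x_1>x_n\cot\alpha_1\}$ be the first wedge, and fix $\lambda_*\le\inf_i\lambda_i-1$. Solving an ordinary differential equation, we find $\varrho$ with $\varrho(0)=1$ and $\varrho'(0)=-\cot\theta_1$ such that
\[
G=\{x\in\R^n_+:|x'-\mathbf e_1|<\varrho(x_n)\}
\]
is bounded near the origin by a capillary hypersurface with $\lambda=\lambda_*$. On $\overline G$ we have $x_1\ge|x'|^2/2+x_n\cot\theta_1-Cx_n^2$. Since $\cot\theta_1>\cot\alpha_1$, for small $r$
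\begin{equation}\label{touch}
(\overline G\cap\overline B_{3r})\setminus\{0\}\subset\mathcal W .
\end{equation}
Lemma \ref{local} gives solutions $v_i$ on $B_{3r}^+$ with parameters $(\e_i,\lambda_*)$. By Theorem \ref{HT} and Proposition \ref{clear}, they converge to $u_G$ locally uniformly off the interface.

Put $u_i^t=u_i(\cdot+t\mathbf e_1)$ for $-t_1\le t\le\frac12$, where $0<t_1\ll r$. Consider the pairs $(x_0,t)$ with $x_0\in\R^n_+$ and
\begin{equation}\label{pairs}
|x_0|=r,\qquad\text{or}\qquad |x_0|\le r\ \text{ and }\ t=\tfrac12 .
\end{equation}
By \eqref{touch} there is $\delta>0$ such that, for each pair, either $u_i^t\to1$ or $v_i\to-1$ on $B_{2\delta}(x_0)\cap\R^n_+$. The convergence is uniform, also with respect to the pair.

\emph{Step 2: comparison near a well.} We claim that $v_i\le u_i^t$ on $B_\delta(x_0)\cap\R^n_+$ for large $i$. Let $f=v_i-u_i^t$ and $\e=\e_i$. By Lemma \ref{sup}, both functions are close to the same well where $f>0$. By (H2), $|\sigma''(\pm1)|\le C_1\sqrt{W''(\pm1)}$. So on $\{f>0\}$,
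\[
-\e\Delta f+\frac{a}\e f\le-1,\qquad \e\,\pa_nf=bf\ \text{ on the wall},
\]
with $a\ge k_1^2$ and $|b|\le k_0$ for constants $k_0<k_1$. Choose $k\in(k_0,k_1)$ and $m>0$ with $km/(1+m)>k_0$. Put $g(\tau)=1+me^{-k\tau}$ and $p=f/g(x_n/\e)$.

For $y\in B_\delta(x_0)\cap\R^n_+$ consider $p-C_2|x-y|^2$, with $C_2$ so large that this function is negative on $\pa B_\delta(y)$. It has no positive maximum on the wall, because its $x_n$-derivative would be positive there. At a positive interior maximum we would have
\[
-1\ge-\e g\Delta p-2g'\pa_np+\frac{ag-g''}\e\,p\ge-C\e-C|x-y|+\frac{k_1^2C_2}\e|x-y|^2\ge-C'\e .
\]
This is impossible for small $\e$. Hence $f(y)\le0$, as claimed.

\emph{Step 3: sliding.} If $v_i\le u_i^t$ on a relatively open set, the inequality is strict there, by the strong maximum principle and Hopf's lemma. In particular it is strict at the pairs \eqref{pairs}. As $t$ decreases from $\frac12$ there can be no first point of contact. Thus $v_i<u_i^{-t_1}$ on $B_r^+$.

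Since $t_1\mathbf e_1\in G$, this and Lemma \ref{sup} show that $u_i\to1$ uniformly near the origin. Test \eqref{eq} with $(u_i-1)\phi^2$, where $\phi$ is supported in an interior ball near the origin. We find that $\int\phi^2e_{\e_i}(u_i)\to0$. This is impossible if $\phi\neq0$ somewhere on $H_1$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{pfB}

We construct periodic capillary minimal surfaces in $\R^3_+$ asymptotic to a given junction with $N\ge2$. Put $c=\cos\theta\ge0$ and $s=\sin\theta$. On an auxiliary space with points $P=(X,Z,Y)$ define
\[
D=X-cY,\qquad K=Y-cX,\qquad \langle P,P\rangle=X^2+Z^2-Y^2=Z^2+\frac{D^2-K^2}{s^2}.
\]
We abbreviate $\langle P,P\rangle$ by $\langle P\rangle$. Let $R$ be the isometry which reverses $D$ and fixes $K$ and $Z$. To the junction we associate the points $P_j$, $0\le j\le N$, with coordinates
\[
Y_j=\frac{1+\iota_j}2,\qquad X_j=cY_0+\sum_{l=1}^j\cos\alpha_l,\qquad Z_j=\sum_{l=1}^j\sin\alpha_l .
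\]
The edges $P_j-P_{j-1}$ are null, and $D_0=0$. Condition \eqref{bal} says that $D_N=0$, and \eqref{ineq} says that $D_1,D_{N-1}\ge0$. We call a junction satisfying \eqref{bal} \emph{strict} if $D_j>0$ for $0<j<N$.

Given $0=p_0<p_1<\dots<p_N<p_{N+1}=\infty$, let $I_j=(p_j,p_{j+1})$. Let $\hat P$ be the step function equal to $P_j$ on $I_j$ and to $RP_j$ on $-I_j$. It has null jumps $[\hat P]_a$ at the $2N$ points $a=\pm p_j$. On the upper half-plane define
\[
\Psi(\zeta)=i\pi P_N-\sum_a[\hat P]_a\log(\zeta-a),\qquad f(\zeta)=-\Psi'(\zeta)=\sum_a\frac{[\hat P]_a}{\zeta-a}.
\]
Then $(X,Z,Y)=\pi^{-1}\operatorname{Im}\Psi$ is the bounded harmonic extension of $\hat P$, and $f(-\zeta)=Rf(\zeta)$. Subscripts on $\Psi$ and $f$ denote components.

\begin{lem}\label{douglas}
For a strict junction, the $p_j$ can be chosen so that $\langle f\rangle\equiv0$.
\end{lem}

\begin{proof}
We minimize the Douglas integral
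\[
\mathcal D(p)=\iint_{\R^2}\frac{\langle\hat P(t)-\hat P(t')\rangle}{(t-t')^2}\,dt\,dt'.
\]
It is finite and smooth in $p$, because adjacent intervals do not contribute. It is invariant under dilations.

We claim that $\langle P_l-P_j\rangle>0$ if $l-j\ge2$. For even $l-j$ this is clear. For odd $l-j$, project $\sum_{j<k\le l}(\cos\alpha_k,\sin\alpha_k)$ onto its middle term, and pair each earlier term with a later one. Each pair contributes positively, since its two angles differ by less than $\pi$. So the sum has length greater than $1$, which proves the claim. Moreover,
\[
\langle P_l-RP_j\rangle=\langle P_l-P_j\rangle+4D_lD_j/s^2 .
\]
Thus the integrand is nonnegative. If $p_{j+1}/p_j\to\infty$ for some $0<j<N$, the contribution of $I_j\times(-I_j)$ diverges. If $p_l/p_j\to1$ for a maximal cluster $j<l$, that of $I_{j-1}\times I_l$ diverges. So $\mathcal D$ has a minimum.

If a single jump point $a$ is moved, an integration by parts gives
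\[
\frac{\pa\mathcal D}{\pa a}=4\int_\R\frac{\langle[\hat P]_a,\hat P(t)-\hat P(a-)\rangle}{(t-a)^2}\,dt
=-4\sum_{a'\ne a}\frac{\langle[\hat P]_a,[\hat P]_{a'}\rangle}{a-a'}=-2\operatorname{Res}_a\langle f\rangle .
\]
Since $\langle f\rangle$ is even, $\pa\mathcal D/\pa p_j=-4\operatorname{Res}_{p_j}\langle f\rangle$. At the minimum all residues vanish. There are no double poles, as the jumps are null, and $\langle f\rangle$ vanishes at infinity. Hence $\langle f\rangle\equiv0$.
\end{proof}

Fix such $p_j$, and write $(x,y,z)$ for the coordinates of $\R^3_+$. Then
\[
\mathbf x=(x,y,z)=(\operatorname{Re}\Psi_X,\ \operatorname{Im}\Psi_Y,\ \operatorname{Re}\Psi_Z)
\]
is conformal and harmonic. Let $\mathcal Q$ be the open first quadrant and $\omega$ the positive imaginary axis.

\begin{lem}\label{tower}
Suppose that $K>0$ on $\omega$. Then $\mathbf x(\mathcal Q)$ extends by reflection in the planes $y\in\pi\mathbb Z$ to a connected, properly embedded capillary minimal surface $\mathcal T\subset\R^3_+$. Outside a cylinder about the $y$-axis, $\mathcal T$ consists of graphs over $H_1,\dots,H_N$ of functions $d_j+v_j(t,y)$. Here $t$ is the distance to the axis, $d_j$ is constant, and $v_j$ and its derivatives are $O(e^{-t})$. The region between the $j$-th graph and the next has the phase $\iota_j$.
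\end{lem}

\begin{proof}
\emph{Step 1: boundary behavior.} We have
\[
z=\sum_j\sin\alpha_j\log\Big|\frac{\zeta+p_j}{\zeta-p_j}\Big|,
\]
which is positive in $\mathcal Q$ and zero on $\omega$. Write $\pa_1,\pa_2$ for the derivatives in $\operatorname{Re}\zeta,\operatorname{Im}\zeta$. Across $\omega$, the functions $K$ and $Z$ are even and $D$ is odd. Also $D>0$ in $\mathcal Q$. By Hopf's lemma,
\begin{equation}\label{onw}
X=cY,\qquad \pa_1Z=0,\qquad \pa_1X>0,\qquad \pa_1Y=c\,\pa_1X\qquad\text{on }\omega .
\end{equation}
So the even extension of $Y|_{\mathcal Q}$ is subharmonic, and $Y<1$ on $\mathcal Q\cup\omega$. Since $Y=K/s^2>0$ on $\omega$, also $Y>0$. Thus $0<y<\pi$ on $\mathcal Q\cup\omega$, while $y=\pi Y_j$ on $I_j$. Schwarz reflection across $I_j$ is reflection in the plane $y=\pi Y_j$. Expanding $\Psi$ at $p_j$ gives the asserted form of the ends.

\emph{Step 2: immersion.} As a function of $\zeta^2$,
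\[
f_Z=\sum_j\frac{2p_j\sin\alpha_j}{\zeta^2-p_j^2}
\]
has exactly $N-1$ zeros. They are simple, and correspond to points $q_j\in I_j$, $0<j<N$. So $\mathbf x$ is an immersion, also at $0$ and $\infty$, except possibly at the $q_j$. If $f(q_j)=0$, the identity $f_Y^2=f_X^2+f_Z^2$ shows that $q_j$ is a simple zero of $f_Y$, and its only zero in $I_j$. But $f_Y$ has the same sign near both ends of $I_j$, because its residues alternate. Hence $f(q_j)\ne0$.

By the Schwarz--Christoffel formula, $z+i\pi Z$ maps $\mathcal Q$ conformally onto the half-strip $\{z>0,\ 0<Z<Z_N\}$ minus the slits $\{z\ge z(q_j),\ Z=Z_j\}$. We use $(z,Z)$ as coordinates.

\emph{Step 3: $\pa X/\pa z>0$.} We adapt Rad\'o's argument. Let $h=X-aZ$ with $a\in\R$. We claim that every set $\{h>b\}\subset\mathcal Q$ is connected. Take one component, and extend $h-b$ by zero outside it and evenly across $\omega$. By \eqref{onw} the extension is subharmonic, and it is bounded. So the component borders on some $I_j$ with $X_j-aZ_j>b$. These indices are consecutive, because the increments $\sin\alpha_j(\cot\alpha_j-a)$ change sign at most once, from positive to negative. Two adjacent such intervals are joined in $\{h>b\}$ by a small semicircle. This proves the claim.

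Suppose that $h$ has a critical point in $\mathcal Q$, with value $b$. Join two sectors of $\{h>b\}$ at this point. We obtain a Jordan curve in $\mathcal Q$ on which $h\ge b$ and which encloses points with $h<b$. This is impossible. Hence $\nabla X$ and $\nabla Z$ are independent, and $\pa X/\pa z>0$ by \eqref{onw}.

\emph{Step 4: embeddedness.} By the Cauchy--Riemann equations, $\pa x/\pa Z<0$ on $\mathcal Q\cup\omega$, and $\pa x/\pa Z=0$ on the slits. Hopf's lemma for this harmonic function shows that $x$ is strictly concave in $z$ on the lower side of each slit, and strictly convex on the upper side. So the lower value minus the upper value is strictly concave. It vanishes at the tip, and its slope tends to $\cot\alpha_j-\cot\alpha_{j+1}\ge0$. It is therefore positive.

Thus, for fixed $z$, the function $x$ is strictly decreasing in $Z$, also across the slits. The closure of $\mathbf x(\mathcal Q)$ is a graph over a region of the $(x,z)$ half-plane. By Step 1, its reflected copies meet only along the arcs $\mathbf x(I_j)$ and their endpoints. So $\mathcal T$ is embedded.

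\emph{Step 5: contact angle.} Extend the height $y$ of this graph by the constant $\pi Y_j$ beyond $\mathbf x(I_j)$. In the slab $0<y<\pi$, give the phase $+1$ to the region below the graph and $-1$ to the region above. By \eqref{onw}, on $\omega$,
\[
(\pa_1x,\pa_1y)=c\,(\pa_2y,-\pa_2x),\qquad -\pa_2x>0 .
\]
So the part of the inner unit co-normal parallel to the wall has length $c$ and points toward the phase $-1$. The angle in that phase is $\theta$.
\end{proof}

\begin{lem}\label{pos}
For a strict junction, $K>0$ on $\omega$ in each of the cases (a), (b), (c) of Theorem \ref{thmB}, if $\kappa_N$ is small enough.
\end{lem}

\begin{proof}
We have
\[
K(i\tau)=\int_0^\infty(s^2\hat Y-c\hat D)\,dm_\tau,\qquad dm_\tau=\frac2\pi\,\frac{\tau\,dt}{t^2+\tau^2}.
\]
This is positive if $c=0$, so let $c>0$.

(a) Otherwise there is a sequence of strict junctions with $N$ sheets, $c\to0$, and points $\tau$ at which $\int\hat Y\,dm_\tau/\int\hat D\,dm_\tau\to0$. Since $\hat D$ is supported in $[p_1,p_N]$, moving $\tau$ to the nearest point of this interval at most doubles the quotient. So we may assume that $\tau=1\in[p_1,p_N]$. Put $S=\int\hat D\,dm_1$, which is bounded.

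The probability measures $S^{-1}\hat D\,dm_1$ are tight on $(0,\infty)$. This is clear if $[p_1,p_N]\subset[\frac12,2]$. If not, $[p_1,p_N]$ contains $[\frac12,1]$ or $[1,2]$, and $\hat Y=0$ on most of that interval. There $\hat D=X_j$ for some $0<j<N$. The sequence $X_j$ is concave and nonnegative, so $X_j\ge N^{-1}\max_lX_l\ge N^{-1}\max\hat D$. Thus $\hat D/S$ is bounded, which again gives tightness.

It follows that $D/S$ subconverges to a nonconstant harmonic function in $\mathcal Q$, while $K/S\to0$. On the other hand $f_K^2=f_D^2+s^2f_Z^2$. So $f_D/f_K$ is a rational function of degree at most $2N$, bounded by $1$ on $\R$. Normalizing its coefficients and passing to a subsequence, we see that it is uniformly bounded on some disk in $\mathcal Q$. On this disk $\nabla D/S\to0$, a contradiction.

(b) Let $a=\cos\alpha_1=-\cos\alpha_2\ge0$. If $\iota_0=-1$, then $K(i\tau)=(1-ca)m_\tau(I_1)>0$. If $\iota_0=1$, then $K(i\tau)=s^2-(1+ca)m_\tau(I_1)$. In this case $\langle f(0)\rangle=0$ gives
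\[
m_\tau(I_1)\le\frac2\pi\arcsin\frac{p_2-p_1}{p_2+p_1}=\frac2\pi\arcsin\frac{s\sin\alpha_1}{1+ca}\le\frac{2\theta}{\pi(1+ca)} .
\]
Thus $K(i\tau)\ge\sin^2\theta-2\theta/\pi$, which is positive for $\pi/4<\theta<\pi/2$.

(c) Write $\alpha_1=\alpha_2=\beta$. Strictness means $\beta<\theta$, and then $\alpha_3>\pi-\theta$ by \eqref{bal}. Hence $Z_3<2\sin\beta+s$. The form $dX^2+dZ^2-dY^2$ is a multiple of $|d\zeta|^2$, and it cannot be negative definite. So $dY^2\le dX^2+dZ^2$, and in particular $s|dY|\le|dZ|$ along $\omega$.

Suppose that some point $P_*$ of the image of $\omega$ has $Y_*\le0$. Since $Y_3=1$,
\[
0<Z_*\le Z_3-s<2\sin\beta,\qquad X_*=cY_* .
\]
Steps 2 and 3 of the previous proof did not use the sign of $K$. They show that $(X,Z)$ maps $\mathcal Q$ diffeomorphically onto the region between the image of $\omega$ and the convex polygonal line through the points $(X_j,Z_j)$. On this region $Y$ has gradient at most $1$.

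Follow the segment from $(X_1,Z_1)=(\cos\beta,\sin\beta)$, where $Y=1$, to $(X_*,Z_*)$. It stays in the region until it first meets the image of $\omega$. Between any two points of that image, the increments satisfy $(\Delta Y)^2=c^2(\Delta Y)^2+s^2(\Delta Y)^2\le(\Delta X)^2+(\Delta Z)^2$. So $1-Y_*$ is at most the length of the segment:
\[
1+|Y_*|\le c|Y_*|+|(\cos\beta,\ \sin\beta-Z_*)|<|Y_*|+1 .
\]
This contradiction shows that $K=s^2Y>0$ on $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
For $N=1$ apply Lemma \ref{local} to $H_1$. Let $N\ge2$, and suppose first that the junction is strict. By Lemmas \ref{tower} and \ref{pos}, the capillary hypersurfaces $k^{-1}\mathcal T\times\R^{n-3}$ converge to $\sum|H_j|$ as $k\to\infty$, with the right phases. Lemma \ref{local} and a diagonal argument show that the junction is realizable.

By another diagonal argument it remains to approximate by strict junctions. In case (c), let $\beta\uparrow\theta$. In cases (a) and (b), the conditions \eqref{bal} and \eqref{ineq} define a convex set of vectors $(\cos\alpha_j)_j$. It contains a point with strictly decreasing entries and $D_1,D_{N-1}>0$: take $\cos\alpha_1=-\cos\alpha_N$ close to $1$, and the other entries close to each other. So such points are dense. For them $j\mapsto X_j$ is strictly concave, and $X_j\ge c$ at the first and last index with $Y_j=1$. It follows that $X_j>cY_j$ for $0<j<N$.
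\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{pfC}

Define $\beta\in(0,\theta)$ by $2\cos\beta+\cos\alpha=\cos\theta$. The junction $(\beta,\beta,\alpha)$ with $\iota_0=-1$ is strict and falls under case (c). Let $\mathcal T$ be the corresponding surface. The next lemma uses the method of Montiel and Ros \cite{MR}.

\begin{lem}\label{kernel}
A bounded Jacobi field $\varphi$ on $\mathcal T$ which is even across the planes $y\in\pi\mathbb Z$ is a multiple of $\n\cdot\mathbf e_x$.
\end{lem}

\begin{proof}
Modulo its period, $\mathcal T$ is parametrized by the closed right half of the Riemann sphere minus $p_1,p_2,p_3$. The bounded function $\varphi$ extends smoothly across these points. The numerator of $f$ has degree at most $4$ and takes values in the null cone. So the Gauss map is a nonconstant rational function of degree at most $2$. It has at most two branch points on the sphere, and they form a set symmetric about the imaginary axis.

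Away from them, let $\mathbf v(\zeta)\in\R^3$ be the unique vector such that $\n\cdot\mathbf v(\zeta)$ and $\varphi$ have the same $1$-jet at $\zeta$. In the metric $g$ induced by the Gauss map, $\mathbf v=\varphi\n+\nabla^g\varphi$, and $d\mathbf v$ is identified with $\nabla_g^2\varphi+\varphi g$. This is a trace-free Codazzi tensor, hence the real part of a holomorphic quadratic differential $\mathfrak q$. At a branch point, $\mathfrak q$ has at most a simple pole, as the Christoffel symbols do.

The condition $B\varphi=0$ is one linear condition on the $1$-jet, and translations along the wall satisfy it. So it says that $\mathbf v$ is parallel to the wall along $\pa\mathcal T$. The derivative of $\mathbf v$ along $\pa\mathcal T$ is then tangent to both $\mathcal T$ and the wall, and so to $\pa\mathcal T$. Since $\pa\mathcal T$ is a line of curvature, $\mathfrak q$ is real along it.

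By reflection, $\mathfrak q$ extends to the sphere with at most two simple poles, and therefore vanishes. So $\mathbf v$ is a constant vector parallel to the wall. By evenness it is a multiple of $\mathbf e_x$.
\end{proof}

\subsection{The domain}
In a meridian half-plane of $\R^3$, with distance $r$ to the axis, fix a point $o$ with $r=1$. Choose orthonormal coordinates $(x,z)$ centered at $o$ such that $(\cos\beta,\sin\beta)$ is the direction $-\pa_r$. The line $z=0$ meets the axis at a point, which we take as the origin of $\R^3$. It generates a cone invariant under dilations.

Let $M_1=M_2=\mathbb D$ be the flat disk bounded by the circle through $o$. Let $M_3=M$ be the piece of a catenoid whose meridian has length $\ell<\frac12$ and leaves $o$ in the direction $(\cos\alpha,\sin\alpha)$. The function $\psi(p)=p\cdot\n$ satisfies $L\psi=0$ on $M$. It does not vanish at $o$, and we take $\ell$ so small that it does not vanish on $M$.

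Let $\Omega$ be a smooth solid of revolution bounded by a simple meridian curve of the following kind. The curve starts on the axis and passes through $o$ along $z=0$, in the direction of decreasing $x$. It then passes through the far end of the meridian of $M$, and returns to the axis on the other side of $\mathbb D$. It meets $M\cup\mathbb D$ nowhere else, and $\Omega=\{z>0\}$ near $o$. Thus $M$ cuts off a solid ring $E$, which has the angle $\pi-\alpha$ at $o$.

At the far circle of $M$ we prescribe the direction of the curve so that $E$ has the angle $\pi-\theta$. We prescribe its curvature so that $B\psi\ne0$ there.

\begin{prop}\label{bend}
For large $k$ there are capillary minimal surfaces $\Sigma_k\subset\overline\Omega$, invariant under a dihedral group $\Gamma_k$ and without nonzero invariant Jacobi fields, such that $|\Sigma_k|\to|M|+2|\mathbb D|$. Their phases $+1$ converge to $E$ in $L^1$.
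\end{prop}

Theorem \ref{thmC} follows by applying Proposition \ref{exist} to each $\Sigma_k$ and taking a diagonal sequence. It remains to prove Proposition \ref{bend}.

\subsection{The approximate surface}
Dilate everything by $k$, and let $y$ be $k$ times the angle of rotation. In the dilated coordinates the metric is $dx^2+dz^2+(r/k)^2dy^2$, and $r/k=1+O((|x|+|z|)/k)$. Let $\Gamma_k$ be generated by the reflections in $y\in\pi\mathbb Z$. All functions below are $\Gamma_k$-invariant, and constants are independent of $k$.

Let $t$ be the distance along $kM_j$ from the common circle. Let $\chi$ be a cut-off equal to $1$ on $[0,\ell/4]$ and to $0$ on $[\ell/2,\infty)$. Fix a large $t_0$. Define a surface $\tilde\Sigma$ as follows. Its core is the part $t\le t_0$ of $\mathcal T$, placed by the coordinates $(x,y,z)$. For $t\ge t_0+1$ it consists of the normal graphs over $kM_j$ of
\[
d_j+\chi(t/k)v_j\quad(j=1,2),\qquad \chi(t/k)(d_3+v_3)\quad(j=3).
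\]
In between, the two descriptions differ by $O(1/k)$, and we interpolate. Set $t=t_0$ on the core and $\rho=e^{-t/2}+k^{-1}$. The second fundamental form $A$ and the mean curvature $H$ of $\tilde\Sigma$ satisfy
\begin{equation}\label{AH}
|A|\le C(e^{-t}+k^{-1}),\qquad|\nabla A|\le C(e^{-t}+k^{-2}),\qquad |H|\le C\big(k^{-1}te^{-t}+k^{-2}\big),
\end{equation}
and their derivatives obey the same bounds. The error in the contact angle is $O(1/k)$ on the core and zero on the far circle.

Write $[\,\cdot\,]$ for the $C^{0,1/2}$ norm on the unit ball about a point, and put
\begin{align*}
\|\varphi\|&=\sup\big(t^{-1}|\varphi|+|\nabla\varphi|+\rho^{-1}[\nabla^2\varphi]\big),\\
\|(f,g)\|'&=\sup\rho^{-1}[f]+\sup_{\pa\tilde\Sigma}\big(|g|+\rho^{-1}[\nabla g]\big).
\end{align*}
Fix a point $p_*$ of the core at which $\n\cdot\mathbf e_x\ne0$ on $\mathcal T$. Our unknowns are a function $\varphi$ with $\varphi(p_*)=0$ and a number $\tau$.

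We deform $\tilde\Sigma$ in two steps. First take the normal graph of $\varphi$. Near the boundary, the normal is replaced by the flow of a field tangent to the wall with normal component one. This field is chosen at unit scale on the core, and at scale $k$, with rotational symmetry, near the far circle. Then multiply the position vector by $\exp(\tau\tilde\chi)$. Here $\tilde\chi$ is a function of $t/k$, supported in the part $t>\ell k/2$ of the third sheet and equal to $1$ near the far circle.

Let $\mathcal F(\varphi,\tau)$ consist of the mean curvature and the error in the contact angle. On the far circle the angle is measured against the wall dilated by $e^\tau$. By \eqref{AH},
\begin{equation}\label{nonlin}
\|\mathcal F(0,0)\|'\le C/k,\qquad \|D^2\mathcal F\|\le C\quad\text{for }\|\varphi\|+|\tau|\le C^{-1}.
\end{equation}
For the second bound, recall that the mean curvature of a normal graph is linear in $\nabla^2\varphi$, $A$ and $\varphi\nabla A$, which are $O(\rho)$. Its coefficients are smooth functions of the small quantities $\nabla\varphi$ and $\varphi A$. Where $t\ge\ell k/2$, it is linear in $\nabla^2\varphi$ and $1/k$, with coefficients smooth in $p/k$, $\varphi/k$, $\tau$ and $\nabla\varphi$. The angle on the far circle is a smooth function of $\varphi/k$ and $\nabla\varphi$. On the core, $\rho$ is bounded below.

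Put $\Phi=\varphi+\tau\tilde\chi\,p\cdot\n$. Up to signs and an operator of norm $O(1/k)$,
\[
D\mathcal F(0,0)(\varphi,\tau)=(L\Phi,\ B\Phi-\tau b).
\]
Here $b=0$ on the core, and $b$ is the nonzero constant $B\psi$ on the far circle. Note that $\|\tilde\chi\,p\cdot\n\|\le C$.

\subsection{The linear estimate}

\begin{lem}\label{lin}
If $k$ is large and $\Phi(p_*)=0$, then $\|\Phi\|+|\tau|\le C\|(L\Phi,B\Phi-\tau b)\|'$.
\end{lem}

\begin{proof}
Denote the norm on the right by $\mathcal N$. We first show that, for a large fixed $t_1$,
\begin{equation}\label{wings}
\|\Phi\|+|\tau|\le C\Big(\mathcal N+\sup_{t\le t_1+2}|\Phi|\Big).
\end{equation}
On $\{t\le t_1+1\}$ we use the Schauder estimate. For $t\ge t_1$, regard $\Phi$ as a function on $kM_j$, with Jacobi operator $L_j$. Then
\begin{equation}\label{pert}
[(L-L_j)\Phi]\le C\big(te^{-t}+\rho/k\big)\|\Phi\|.
\end{equation}
This term can be absorbed if $t_1$ and $k$ are large, because the bounds below in terms of $L_j\Phi$ do not depend on $t_1$. Split $\Phi$ into its mean $\bar\Phi$ over circles and the remainder $\Phi^\perp$.

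By $\Gamma_k$-invariance and $r\le3k/2$, we have $\int|\nabla\Phi^\perp|^2\ge\frac49\int|\Phi^\perp|^2$ on every circle. The potential of $L_j$ and the coefficient $q$ on the far circle are $O(1/k)$. The boundary datum of $\Phi^\perp$ there is $O(\rho\mathcal N)$. Test the equation with $e^{-\frac65|t-t_*|}\Phi^\perp$. Since $\frac12<\frac35<\frac23$, this bounds the root mean square of $\Phi^\perp$ over $\{|t-t_*|<2\}$ by $C\rho(t_*)$ times the data. Schauder estimates give the same bound in $C^{2,1/2}$.

On the two disks, the mean satisfies
\begin{equation}\label{radial}
\pa_r\bar\Phi=\frac1r\int_0^r r'L_j\bar\Phi\,dr' .
\end{equation}
Since $\rho$ increases with $r$ and $\int\rho\,dr\le C$, this gives the required bounds for $\nabla\bar\Phi$ and $\nabla^2\bar\Phi$. We bound $\bar\Phi$ by integrating from $t=t_1$. On the catenoid,
\[
\bar\Phi''+O(k^{-1})\bar\Phi'+O(k^{-2})\bar\Phi=L_3\bar\Phi
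\]
on an interval of length at most $k$, and we apply Gronwall's inequality from $t=t_1$. Finally, the boundary condition on the far circle bounds $\tau$, because $b\ne0$. This proves \eqref{wings}.

If the lemma fails, there is a sequence with $k\to\infty$, $\|\Phi\|+|\tau|=1$ and $\mathcal N\to0$. By \eqref{wings}, $\Phi$ subconverges to an even Jacobi field $\Phi_\infty\ne0$ on $\mathcal T$, with $\Phi_\infty(p_*)=0$ and $|\nabla^2\Phi_\infty|\le Ce^{-t/2}$. On the $j$-th end, $\Phi_\infty=a_jt+b_j+O(e^{-t/2})$.

By \eqref{pert} and \eqref{radial}, $|\pa_r\bar\Phi|\le Cte^{-t}+o(1)$ on the disks. So $a_1=a_2=0$. Green's formula for $\Phi_\infty$ and $\n\cdot\mathbf e_x$ on one period then gives $a_3\sin\alpha=0$. Thus $\Phi_\infty$ is bounded. By Lemma \ref{kernel} and the choice of $p_*$ it is zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bend}]
The operator $D\mathcal F(0,0)$ is a Robin problem with one constraint and one extra parameter, so it has index zero. By Lemma \ref{lin} it has a uniformly bounded inverse. By \eqref{nonlin} and the contraction principle, $\mathcal F$ has a zero with $\|\varphi\|+|\tau|\le C/k$, at which $D\mathcal F$ is invertible. The corresponding surface is smooth by elliptic regularity.

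It converges smoothly to $\mathcal T$ where $t$ is bounded. Its three sheets are graphs of small slope at bounded distance from the $kM_j$. So the third sheet is disjoint from the other two, and all three avoid the wall except along the boundary. The first two are minimal graphs over the same disk. They are strictly ordered on its boundary because $\mathcal T$ is embedded, and hence disjoint by the maximum principle.

Dilating by $e^{-\tau}/k$, which preserves the cone, we obtain an embedded capillary minimal surface $\Sigma_k\subset\overline\Omega$. It converges as asserted. Its phase $+1$ consists of a set close to $E$ and a film of thickness $O(1/k)$ between the two disks.

Finally, consider the normal speed of $\Sigma_k$ under a variation $(\dot\varphi,\dot\tau)$, including the final dilation. The coefficient of $\dot\varphi$ vanishes nowhere. At $p_*$, the coefficient of $\dot\tau$ is $-p\cdot\n$. This is not zero, since $p$ tends to a nonzero multiple of $\mathbf e_x$. So every invariant function is such a normal speed, with $\dot\varphi(p_*)=0$. An invariant Jacobi field therefore comes from the kernel of $D\mathcal F$, and is zero.
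\end{proof}

\section{Additional remarks}\label{rem}

\subsection{The generalized co-normal}
It is asked in \cite[Section 5.1]{KT} whether, when $\|V\|(\pa\Omega)=0$, the singular part of $\|\delta V\|$ equals $\mathcal H^{n-2}$ on the boundary of the wetted region. This would force the generalized co-normal to make the angle $\theta$ with the wall. Theorem \ref{thmC} gives a negative answer. On $\pa\mathbb D$, the density of $\|\delta V\|$ with respect to $\mathcal H^1$ is
\[
\big|2(\cos\beta,\sin\beta)+(\cos\alpha,\sin\alpha)\big|>1 .
\]
The tangential part of this vector is $\cos\theta$. So the generalized co-normal does not make the angle $\theta$ with the wall, unless $\theta=\pi/2$.

\subsection{The mass constraint}
The functions in Theorem \ref{thmC} are unconstrained critical points of \eqref{energy}. Each is therefore also critical for its own mass. These masses converge, but we do not claim that they are equal.

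\subsection{What remains open}
Theorem \ref{thmA} is proved for a flat wall, since the sliding argument uses translations. Our junctions carry no mass on the wall, and we do not address the vanishing of the discrepancy in general. Outside the cases of Theorem \ref{thmB}, Lemma \ref{douglas} still gives an immersed capillary surface for every strict junction. However, $K$ may change sign on $\omega$, and then the surface is not embedded. We do not know whether \eqref{bal} and \eqref{ineq} are sufficient for all $\theta$ and $N$.

\begin{thebibliography}{99}

\bibitem{A} W. K. Allard, \emph{An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled}, Proc. Sympos. Pure Math. 44 (1986).

\bibitem{BD} G. Barles and F. Da Lio, \emph{A geometrical approach to front propagation problems in bounded domains with Neumann-type boundary conditions}, Interfaces Free Bound. 5 (2003).

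\bibitem{CLW} L. A. Caffarelli, C. Lederman and N. Wolanski, \emph{Uniform estimates and limits for a two phase parabolic singular perturbation problem}, Indiana Univ. Math. J. 46 (1997).

\bibitem{C} J. W. Cahn, \emph{Critical point wetting}, J. Chem. Phys. 66 (1977).

\bibitem{CSW} A. Carlotto, M. B. Schulz and D. Wiygul, \emph{Infinitely many pairs of free boundary minimal surfaces with the same topology and symmetry group}, arXiv:2205.04861.

\bibitem{CL} M. Cicalese and G. P. Leonardi, \emph{A selection principle for the sharp quantitative isoperimetric inequality}, Arch. Ration. Mech. Anal. 206 (2012).

\bibitem{DEGL} L. De Masi, N. Edelen, C. Gasparetto and C. Li, \emph{Regularity of minimal surfaces with capillary boundary conditions}, arXiv:2405.20796.

\bibitem{DM} G. De Philippis and F. Maggi, \emph{Regularity of free boundaries in anisotropic capillarity problems and the validity of Young's law}, Arch. Ration. Mech. Anal. 216 (2015).

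\bibitem{DP} G. De Philippis and A. Pigati, \emph{Non-degenerate minimal submanifolds as energy concentration sets: a variational approach}, arXiv:2205.12389.

\bibitem{HL} S. Hensel and T. Laux, \emph{BV solutions for mean curvature flow with constant contact angle: Allen--Cahn approximation and weak-strong uniqueness}, arXiv:2112.11150.

\bibitem{Hi} E. Hitomi, \emph{On the concentration for a singularly perturbed problem with nonlinear Neumann boundary condition}, arXiv:1903.03185.

\bibitem{HT} J. E. Hutchinson and Y. Tonegawa, \emph{Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory}, Calc. Var. Partial Differential Equations 10 (2000).

\bibitem{KT} T. Kagaya and Y. Tonegawa, \emph{A singular perturbation limit of diffused interface energy with a fixed contact angle condition}, Indiana Univ. Math. J. 67 (2018).

\bibitem{Kap} N. Kapouleas, \emph{Complete embedded minimal surfaces of finite total curvature}, J. Differential Geom. 47 (1997).

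\bibitem{KZ} N. Kapouleas and J. Zou, \emph{Free boundary minimal surfaces in the Euclidean three-ball close to the boundary}, arXiv:2111.11308.

\bibitem{Kar} H. Karcher, \emph{Embedded minimal surfaces derived from Scherk's examples}, Manuscripta Math. 62 (1988).

\bibitem{Le} N. Q. Le, \emph{On the second inner variation of the Allen--Cahn functional and its applications}, Indiana Univ. Math. J. 60 (2011).

\bibitem{LPS1} M. Li, D. Parise and L. Sarnataro, \emph{Boundary behavior of limit-interfaces for the Allen--Cahn equation on Riemannian manifolds with Neumann boundary condition}, Arch. Ration. Mech. Anal. 248 (2024).

\bibitem{LPS2} M. Li, D. Parise and L. Sarnataro, \emph{Boundary behaviour of stable Allen--Cahn limit-interfaces in Riemannian manifolds}, arXiv:2610.04833.

\bibitem{LR} F. J. L\'opez and A. Ros, \emph{On embedded complete minimal surfaces of genus zero}, J. Differential Geom. 33 (1991).

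\bibitem{MTTW} K. Marshall-Stevens, M. Takada, Y. Tonegawa and M. Workman, \emph{Gradient flow of phase transitions with fixed contact angle}, arXiv:2411.17979.

\bibitem{M1} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985).

\bibitem{M2} L. Modica, \emph{Gradient theory of phase transitions with boundary contact energy}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 4 (1987).

\bibitem{MR} S. Montiel and A. Ros, \emph{Schr\"odinger operators associated to a holomorphic map}, Lecture Notes in Math. 1481 (1991).

\bibitem{PR} F. Pacard and M. Ritor\'e, \emph{From constant mean curvature hypersurfaces to the gradient theory of phase transitions}, J. Differential Geom. 64 (2003).

\bibitem{PT} J. P\'erez and M. Traizet, \emph{The classification of singly periodic minimal surfaces with genus zero and Scherk-type ends}, Trans. Amer. Math. Soc. 359 (2007).

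\bibitem{RS} A. Ros and R. Souam, \emph{On stability of capillary surfaces in a ball}, Pacific J. Math. 178 (1997).

\bibitem{W} B. White, \emph{A strong minimax property of nondegenerate minimal submanifolds}, J. Reine Angew. Math. 457 (1994).

\end{thebibliography}

\end{document}
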